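\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\sub}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\er}{\mathbb R}
\newcommand{\con}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Disconnected preimages of Rosenthal compacta]{On disconnected preimages of Rosenthal compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a separable Rosenthal compactum which is not a continuous image of any zero-dimensional Rosenthal compactum. In fact, every Rosenthal compactum that maps onto it is strongly infinite-dimensional. The same method gives analogous examples among weakly Radon--Nikod\'ym compacta and among tame dynamical systems.
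\end{abstract}

\maketitle

\section{Introduction}

Every compact space is a continuous image of a zero-dimensional one, but the zero-dimensional space may be much wilder than the space we started with. Following Avil\'es and Plebanek \cite{AP}, call $a=(a^-,a^+)$ a \emph{pseudoclopen} of a compact space $K$ if $a^-\sub a^+\sub K$, where $a^-$ is closed and $a^+$ is open. The Boolean images studied in \cite{AP} record the relations that hold no matter which set is put between $a^-$ and $a^+$. Here we consider the task of actually choosing these sets. A continuous surjection $\pi:L\to K$ with $L$ zero-dimensional makes all the choices at once, since there is always a clopen set between $\pi^{-1}[a^-]$ and $\pi^{-1}[a^+]$. The question is whether this can be done so economically that $L$ stays in the same class as $K$.

The answer is positive for metrizable, Eberlein and Corson compacta, where the coordinates can be lifted one by one to the Cantor set; see \cite{BRW} for the Eberlein case. For Radon--Nikod\'ym compacta the question was raised in \cite{AK}. We deal with the classes that come from Rosenthal's $\ell_1$ dichotomy, in which what must be avoided is an independent sequence of sets.

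Recall that a \emph{Rosenthal compactum} is a space homeomorphic to a pointwise compact set of functions of the first Baire class on a Polish space. A standard connected example is the Helly space of nondecreasing functions. It is an image of a closed subspace of the countable power of the split interval, because a monotone function can be recovered from intervals approximating its level sets. Our main result says that no reduction of this kind exists in general.

\begin{thm}\label{A}
There is a separable Rosenthal compactum $K$ which is not a continuous image of any zero-dimensional Rosenthal compactum. Moreover, every Rosenthal compactum that maps continuously onto $K$ is strongly infinite-dimensional.
\end{thm}

The example can be taken convex, namely the bidual ball of a separable Banach space not containing $\ell_1$ (Corollary \ref{bidual}). There is a parallel result for \emph{weakly Radon--Nikod\'ym} (WRN) compacta, that is, for spaces homeomorphic to weak$^*$ compact subsets of duals of Banach spaces not containing $\ell_1$.

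\begin{thm}\label{B}
There is a WRN compactum $K'$ such that every WRN compactum that maps continuously onto $K'$ is strongly infinite-dimensional.
\end{thm}

A homeomorphism $T$ of a compact metric space $X$ is \emph{tame} if every sequence of powers of $T$ has a pointwise convergent subsequence; see \cite{GM} for equivalent definitions. Every system of zero entropy is a factor of a zero-dimensional system of zero entropy \cite{DH}, and an irrational rotation is a factor of a Sturmian shift, which is tame. Tameness, however, cannot always be preserved.

\begin{thm}\label{C}
There is a tame system $(X,T)$ all of whose tame metric extensions are strongly infinite-dimensional.
\end{thm}

All three theorems are proved in ZFC. The closest earlier result we know is finite. Alon, Hanneke, Holzman and Moran \cite{AHHM} found families of pairs of sets that have bounded Vapnik--Chervonenkis dimension, while the dimension of every family of interpolating sets is unbounded. That result concerns a single gap between two sets. For our purposes the pairs must come from real functions that behave well at all levels simultaneously, and the construction given here is of a different kind. It is asked in \cite{AHHM} whether the same phenomenon occurs for half-spaces with a fixed margin. We show by a separate short argument that it does (Theorem \ref{margin}); we know of no earlier answer to this question.

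Section \ref{basic} collects the tools. In Section \ref{frames} we build one countable family of functions on the Cantor set, from which the three examples are derived. These functions have bounded variation along certain compact sets, which may be thought of as lines, and two points lie on only finitely many lines. Each function serves many lines, so an interpolating set has to be chosen for it before the line is known. Connectedness forces the choice to jump somewhere, and we steer a line through the jumps. Theorem \ref{A} is proved in Section \ref{secros}, and Theorems \ref{B} and \ref{C} in Section \ref{secwrn}. Section \ref{secball} deals with half-spaces.

\section{Some basic facts}\label{basic}

All compact spaces are Hausdorff. We write $I=[0,1]$ and $Q=I^\omega$, and equip $Q$ with the metric $\rho(t,t')=\sum_i2^{-i-1}|t_i-t_i'|$. The cube $I^n$ is identified with the set of those $t\in Q$ that vanish from the $n$-th coordinate on. Its boundary $\partial I^n$ consists of the points having one of the first $n$ coordinates in $\{0,1\}$. On $I^n$ we use the supremum norm $\|\cdot\|$, which dominates $\rho$. We say that $y\in I^n$ \emph{agrees with} $t\in Q$ if $y_i=t_i$ for every $i<n$ such that $t_i\in\{0,1\}$.

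A compact space is \emph{weakly infinite-dimensional} if for every sequence of pairs $(A_i,B_i)$ of its disjoint closed subsets there are partitions $C_i$ between $A_i$ and $B_i$ with $\bigcap_iC_i=\emptyset$. Otherwise it is \emph{strongly infinite-dimensional}. Finite-dimensional compacta are weakly infinite-dimensional, and so are closed subspaces of weakly infinite-dimensional compacta, see \cite[Chapter 6]{En}.

\begin{lem}\label{wid}
If $L$ is a weakly infinite-dimensional compactum and $f:L\to Q$ is continuous, then there are $n\ge1$ and a continuous $g:L\to\partial I^n$ such that $g(z)$ agrees with $f(z)$ for every $z\in L$.
\end{lem}

\begin{proof}
Take partitions $C_i$ between $A_i=f_i^{-1}(0)$ and $B_i=f_i^{-1}(1)$ with empty intersection. By compactness $\bigcap_{i<n}C_i=\emptyset$ for some $n$. Enlarge $C_i$ to open sets $U_i$, disjoint from $A_i\cup B_i$, so that $\bigcap_{i<n}U_i=\emptyset$. The set $L\sm U_i$ splits into two disjoint closed sets containing $A_i$ and $B_i$ respectively. Let $g_i:L\to I$ be continuous, equal to $0$ on the first and to $1$ on the second.
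\end{proof}

Let $D_m=\{0,1/m,\ldots,1\}^n\sub I^n$. Connectedness enters only through the next lemma, which is obvious for $n=1$.

\begin{lem}\label{jump}
Let $\varphi:D_m\to\partial I^n$ be such that $\varphi(t)$ agrees with $t$ for every $t$. Then there are $t,t'\in D_m$ with $\|t-t'\|\le1/m$ and $\|\varphi(t)-\varphi(t')\|\ge1/2$.
\end{lem}

\begin{proof}
Extend $\varphi$ to $\Phi:I^n\to I^n$ by multi-affine interpolation on each cube of the grid. Then $\Phi$ maps every face of $I^n$ into itself, so it takes the value $(1/2,\ldots,1/2)$ by the Poincar\'e--Miranda theorem. If the assertion failed then, on every cube of the grid, some coordinate of $\varphi$ would be $<1/2$ at all vertices or $>1/2$ at all vertices. The same would hold for $\Phi$ on the whole cube, a contradiction.
\end{proof}

We shall use the following known results. A bounded set is \emph{weakly precompact} if each of its sequences has a weakly Cauchy subsequence. In a space $C(L)$ this means a pointwise convergent subsequence.

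\begin{enumerate}[(F1)]
\item If $W$ is a uniformly bounded countable family of continuous functions on a Polish space and every sequence in $W$ has a pointwise convergent subsequence, then the pointwise closure of $W$ consists of functions of the first Baire class. Rosenthal compacta are sequentially compact \cite{Ro,BFT}.
\item If $L$ is a Rosenthal compactum and $D\sub L$ is countable and dense, then $\{f|D:f\in C(L)\}$ is an analytic subset of $\er^D$ \cite[Th\'eor\`eme 4]{Go}.
\item An analytic subset of a product of Polish spaces has a Baire measurable selector on its projection. A Baire measurable map between Polish spaces has a continuous restriction to a dense $G_\delta$ set \cite[18.1 and 8.38]{Ke}.
\item Every weakly precompact subset of a Banach space is contained in the image of $B_X$ under an operator defined on some Banach space $X$ not containing $\ell_1$. Consequently, a compact space $L$ is WRN if and only if some weakly precompact subset of $C(L)$ separates the points of $L$ \cite{He,GM}.
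\end{enumerate}

\begin{remark}
Zero-dimensional preimages of a space do not determine its Boolean images. Embed $L=\beta\omega$ in some $2^\Lambda$ and let $M=(L\times\{1\})\cup(2^\Lambda\times\{0\})$. Every projection of $M$ onto finitely many coordinates is a connected subgraph of the discrete cube. By \cite[Theorem 3.2]{AP}, $M$ is a Boolean image of a connected compactum $Z$. Since $M$ maps onto $L$, so does every zero-dimensional preimage of $Z$ \cite[Proposition 2.1]{AP}. But $L$ is not a Boolean image of any connected compactum \cite[Section 3]{AP}. Thus both parts of \cite[Problem 2.5]{AP} have negative answers.
\end{remark}

\section{A tree of frames}\label{frames}

Let $\Gamma=(\omega+1)^\omega$; this is a compact metrizable space. For $w\in\omega^{<\omega}$ the set $[w]=\{\gamma\in\Gamma:w\sub\gamma\}$ is clopen, and every nonempty open subset of $\Gamma$ contains such a set. Sequences are ordered lexicographically. Let $d_0,d_1,\ldots$ enumerate the points of $Q$ that have rational coordinates, all but finitely many equal to $0$.

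A \emph{frame of length $k$} is a nonempty finite set $J\sub\omega^k$. We put $[J]=\bigcup_{w\in J}[w]$ and define $p_J:\Gamma\to Q$ by
$$p_J(\gamma)=\begin{cases}d_{\gamma(k)}&\mbox{if }\gamma\in[J]\mbox{ and }\gamma(k)\le k,\\ 0&\mbox{otherwise.}\end{cases}$$
The function $p_J$ is continuous. It is constant on $[v]$ for $v\in\omega^{k+1}$, and we write $p_J(v)$ for this value.

A frame $P=\{v_1<\cdots<v_r\}$ of length $k+1$ is \emph{admissible over $J$} if $\{v|k:v\in P\}=J$ and
$$\sum_{a<r}\rho\big(p_J(v_a),p_J(v_{a+1})\big)\le3.$$
Fix an injection $c$ into $\omega$ of the countable set of all triples $(P,s,v)$, where $P$ is a frame, $s\in\omega^{<\omega}$ and $v\in P$. The \emph{successors} of $J$ are the frames
$$J(P,s)=\{v\con s\con c(P,s,v):v\in P\},$$
where $P$ is admissible over $J$ and $s\in\omega^{<\omega}$ is arbitrary. Note that the last term of any element of $J(P,s)$ determines $P$, $s$, $J$ and the element itself.

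Let $\cT$ be the smallest family of frames that contains $\{\emptyset\}$ and is closed under taking successors. Then $\cT$ is a countable tree. Along its branches the lengths increase and the sets $[J]$ decrease.

\begin{lem}\label{two}
If $\gamma,\gamma'\in\Gamma$ are distinct then the set $\cS=\{J\in\cT:\gamma,\gamma'\in[J]\}$ is a finite union of chains.
\end{lem}

\begin{proof}
Fix $m$ with $\gamma|m\ne\gamma'|m$. Let $J'=J(P',s')$ and $J''=J(P'',s'')$ be distinct successors of one frame that both belong to $\cS$, and let $k'\le k''$ be their lengths. Then $k'<k''$, for otherwise $\gamma(k'-1)$ would determine both of them.

Hence the position $k'-1$ lies in the segment occupied by $s''$, which is common to all elements of $J''$. So $\gamma(k'-1)=\gamma'(k'-1)$. Both $\gamma|k'$ and $\gamma'|k'$ belong to $J'$ and have the same last term, so they are equal. This gives $k'<m$.

Thus every frame has in $\cS$ at most one successor of each length, and at most one successor of length $\ge m$. As $\cS$ is closed under predecessors, it is a finitely branching tree in which only frames of length $<m$ can split. There are finitely many such frames in $\cS$.
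\end{proof}

\begin{prop}\label{tame}
Every sequence in $\{p_J:J\in\cT\}$ has a subsequence converging pointwise on $\Gamma$.
\end{prop}

\begin{proof}
By Ramsey's theorem it suffices to consider a sequence $(J_j)$ of distinct frames which is an antichain or an increasing chain.

Suppose that it is an antichain. If every $\gamma$ lies in only finitely many $[J_j]$ then $p_{J_j}\to0$. Otherwise pass to a subsequence so that some $\gamma$ lies in all $[J_j]$ and $p_{J_j}(\gamma)$ converges. By Lemma \ref{two}, every other point lies in only finitely many $[J_j]$, so the subsequence converges everywhere.

Suppose now that it is an increasing chain, and let $\ell=\bigcap_j[J_j]\sub\omega^\omega$. Outside $\ell$ the functions $p_{J_j}$ converge to $0$. Fix $j$ and let $k$ be the length of $J_j$. Since $J_{j+1}$ lies above a successor of $J_j$, the nondecreasing map $\gamma\mapsto\gamma|(k+1)$ sends $\ell$ into a frame admissible over $J_j$. Therefore $p_{J_j}$ has variation at most $3$ on $\ell$. The set $\ell$ is order isomorphic to a subset of $\er$, so Helly's selection theorem, applied to each coordinate, gives a subsequence converging on $\ell$.
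\end{proof}

The next result is the heart of the paper. It says that the property just proved is destroyed whenever the values $p_J(\gamma)$ are pushed, measurably in $\gamma$, to the boundary of a cube.

\begin{prop}\label{key}
Let $n\ge1$ and let $R\sub\Gamma\times(\partial I^n)^{\cT}$ be an analytic set whose projection onto $\Gamma$ is not meagre. Suppose that $y(J)$ agrees with $p_J(\gamma)$ whenever $(\gamma,y)\in R$ and $J\in\cT$.

Then there is a sequence $(H_q)_{q<\omega}$ in $\cT$ such that for every infinite $E\sub\omega$ there is $(\gamma,y)\in R$ satisfying
$$\|y(H_q)-y(H_{q'})\|\ge1/20$$
for all consecutive elements $q<q'$ of $E$.
\end{prop}

\begin{proof}
The projection of $R$ has the Baire property, so it is comeagre in some $[u]$ with $u\neq\emptyset$. By (F3) there are dense open subsets $O_j$ of $[u]$ and a continuous map $\gamma\mapsto y_\gamma$ on $G=\bigcap_jO_j$ such that $(\gamma,y_\gamma)\in R$ for all $\gamma\in G$.

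By a \emph{request} we mean a finite list $(v_1,B_1),\ldots,(v_r,B_r)$, $r\geq 1$, where $v_1<\cdots<v_r$ are pairwise incomparable elements of $\omega^{<\omega}$, the sets $B_a\sub I^n$ are closed dyadic cubes, and
$$\sum_{a<r}\operatorname{diam}(B_a\cup B_{a+1})\le2,$$
with diameters taken in the supremum norm. Enumerate all requests in type $\omega$.

\medskip
\noindent{\sc Step 1: construction of a branch.}
We define $J_0,J_1,\ldots\in\cT$, each a successor of the preceding one, so that $[J_j]\sub[u]$ and
\begin{itemize}
\item[$(\star)$] if $k$ is the length of $J_j$ and $m=2|J_j|$ then $D_m\sub\{d_0,\ldots,d_k\}$.
\end{itemize}
Let $J_0$ be a one-element successor of $\{\emptyset\}$ whose element extends $u$ and is long enough for $(\star)$.

Suppose that $J=J_j$ is defined, with $k$ and $m$ as in $(\star)$. For $t\in D_m$ let $i(t)\le k$ be such that $d_{i(t)}=t$. Extending a finite sequence successively, we find a single $s\in\omega^{<\omega}$ such that for all $w\in J$ and $t\in D_m$ the set
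$$U(w,t)=[w\con i(t)\con s]$$
is contained in $O_j$, and the map $\gamma\mapsto y_\gamma(J)$ has oscillation at most $1/10$ on $G\cap U(w,t)$. Let $\varphi_w(t)$ be any value of this map on $G\cap U(w,t)$.

Since $p_J=t$ on $U(w,t)$, the point $\varphi_w(t)$ agrees with $t$. By Lemma \ref{jump}, for every $w\in J$ we can fix $t_w,t_w'\in D_m$ such that
$$\|t_w-t_w'\|\le1/m,\qquad\|\varphi_w(t_w)-\varphi_w(t_w')\|\ge1/2.$$

Say that a request $(v_a,B_a)_{a\le r}$ is \emph{available} at stage $j$ if there are $w_1,\ldots,w_r\in J$ with $v_a\sub w_a$ and $t_{w_a}\in B_a$. If there is an available request that has not been served before, take the first one, fix such $w_1<\cdots<w_r$, and \emph{serve} it as follows. For $w\in J$ let $a(w)$ be the largest $a$ with $w_a\le w$, and let $a(w)=1$ if $w<w_1$. Put
$$P=\{w\con i(t_{w_{a(w)}}):w\in J\}\cup\{w_a\con i(t'_{w_a}):a\le r\}.$$
Along the first of these two sets the variation of $p_J$ is $\sum_{a<r}\rho(t_{w_a},t_{w_{a+1}})\le2$. Each element of the second set is inserted next to an element at which the value differs by at most $1/m$, so it adds at most $2/m$. As $r\le|J|$, the total variation is at most $3$, and $P$ is admissible over $J$. If there is no request to serve, put $P=\{w\con i(0):w\in J\}$, where $0$ is the origin of $I^n$.

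Finally, let $J_{j+1}=J(P,s')$, where $s'$ extends $s$ and is long enough for $(\star)$. Note that $[J_{j+1}]\sub O_j$, and hence $\bigcap_j[J_j]\sub G$.

A request has only finitely many predecessors in our enumeration, and each of them is served at most once. Therefore \emph{every request that is available at infinitely many stages is eventually served}.

\medskip
\noindent{\sc Step 2: good pairs.}
Call the elements of $\bigcup_jJ_j$ \emph{nodes}. Every node has an extension in each later frame. Fix a free ultrafilter $\cU$ on $\omega$, and for a node $v$ put
$$T_j(v)=\{t_w:v\sub w\in J_j\}.$$
This set is nonempty for large $j$, and it can only shrink when $v$ is extended. For $B\sub I^n$, say that the pair $(v,B)$ is \emph{good} if for every node $v'\supset v$ the set $T_j(v')$ meets $B$ for $\cU$-almost all $j$. Clearly $(v,I^n)$ is always good, and a good pair remains good when its node is extended.

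\medskip
\noindent{\sc Claim.} If $(v,B)$ is good and $B=B^1\cup\cdots\cup B^h$, then $(v',B^b)$ is good for some node $v'\supset v$ and some $b\le h$.
\medskip

Otherwise we can successively find nodes $v\sub v^1\sub\cdots\sub v^h$ such that $T_j(v^b)\cap B^b=\emptyset$ for $\cU$-almost all $j$. Then $T_j(v^h)\cap B=\emptyset$ for $\cU$-almost all $j$, contrary to the assumption.

\medskip
\noindent{\sc Step 3: a Cantor scheme.}
We define frames $H_q$, good pairs $(v_\sigma,B_\sigma)$ for $\sigma\in2^{<\omega}$, and points $e_\sigma\in I^n$ for $\sigma\ne\emptyset$, so that for all $\sigma\in2^q$ and $i<2$:
\begin{enumerate}[(i)]
\item $v_{\sigma0}<v_{\sigma1}$ are incomparable extensions of $v_\sigma$;
\item $B_\sigma$ is a dyadic cube of side $4^{-q}$ and $B_{\sigma i}\sub B_\sigma$;
\item $\|e_{\sigma0}-e_{\sigma1}\|\ge1/2$;
\item $\|y_\gamma(H_q)-e_{\sigma i}\|\le1/10$ for all $\gamma\in G\cap[v_{\sigma i}]$.
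\end{enumerate}
Let $v_\emptyset$ be the element of $J_0$ and let $B_\emptyset=I^n$.

Suppose that the pairs are defined for $\sigma\in2^q$, and list them lexicographically. For each $l<q$ there are exactly $2^l$ pairs of consecutive sequences in $2^q$ whose longest common initial part has length $l$. The two corresponding cubes lie in one cube of side $4^{-l}$. Since $\sum_l2^l4^{-l}=2$, our list is a request. All its pairs are good, so it is available at $\cU$-almost all stages. Hence it is served at some stage $j$, and we put $H_q=J_j$.

For $\sigma\in2^q$, let $w\in J_j$ be the extension of $v_\sigma$ used at that stage. Then $w$ has two extensions $u_0<u_1$ in $J_{j+1}$, one of which determines a subset of $U(w,t_w)$ and the other a subset of $U(w,t_w')$. Let $e_{\sigma0},e_{\sigma1}$ be the points $\varphi_w(t_w),\varphi_w(t_w')$, taken in the corresponding order. The pair $(u_i,B_\sigma)$ is good. By the Claim there is a good pair $(v_{\sigma i},B_{\sigma i})$ with $v_{\sigma i}\supset u_i$ and with $B_{\sigma i}\sub B_\sigma$ a dyadic cube of side $4^{-q-1}$. Conditions (i)--(iv) hold.

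\medskip
Now let $E\sub\omega$ be infinite. Using (iii), choose $\sigma\in2^\omega$ term by term so that
$$\|e_{\sigma|(q+1)}-e_{\sigma|(q'+1)}\|\ge1/4$$
for all consecutive elements $q<q'$ of $E$. The point $\gamma=\bigcup_qv_{\sigma|q}$ lies in $\bigcap_j[J_j]\sub G$. By (iv), the pair $(\gamma,y_\gamma)$ is as required, because $1/4-2/10=1/20$.
\end{proof}

\section{Preimages of Rosenthal compacta}\label{secros}

Let $K$ be the closure of $\{p_J:J\in\cT\}$ in $Q^\Gamma$. We may regard the elements of $K$ as real functions on $\Gamma\times\omega$. By Proposition \ref{tame} and (F1), $K$ is a separable Rosenthal compactum.

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $\pi:L\to K$ is a continuous surjection, where $L$ is a weakly infinite-dimensional Rosenthal compactum. For $J\in\cT$ pick $z_J\in L$ with $\pi(z_J)=p_J$, and let $L_0$ be the closure of the set of these points. By (F2), the set
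$$Y_n=\big\{(g(z_J))_{J\in\cT}:\ g:L_0\to\er^n\mbox{ is continuous}\big\}$$
is analytic. Hence so is the set $R_n$ of those $(\gamma,y)\in\Gamma\times Y_n$ for which $y(J)$ belongs to $\partial I^n$ and agrees with $p_J(\gamma)$, for every $J\in\cT$.

Given $\gamma\in\Gamma$, apply Lemma \ref{wid} to the map $z\mapsto\pi(z)(\gamma)$. We see that $\gamma$ belongs to the projection of some $R_n$. By the Baire theorem one of these projections is not meagre. Fix such an $n$ and let $(H_q)$ be given by Proposition \ref{key} for $R=R_n$.

Since $L_0$ is sequentially compact, there is an infinite set $E\sub\omega$ such that the sequence $(z_{H_q})_{q\in E}$ converges. Then $(y(H_q))_{q\in E}$ converges for every $y\in Y_n$, which contradicts the choice of $(H_q)$.
\end{proof}

\begin{cor}\label{bidual}
There is a separable Banach space $X$ not containing $\ell_1$ such that the Rosenthal compactum $(B_{X^{**}},w^*)$ is not a continuous image of any weakly infinite-dimensional Rosenthal compactum.
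\end{cor}

\begin{proof}
Let $M=\Gamma\times(\omega+1)$, and define $f_J\in C(M)$ by $f_J(\gamma,i)=2^{-i}p_J(\gamma)_i$ and $f_J(\gamma,\omega)=0$. The set of these functions is weakly precompact, and its pointwise closure is a copy of $K$. By (F4) there are a Banach space $X$ not containing $\ell_1$, an operator $A:X\to C(M)$ and vectors $x_J\in B_X$ with $Ax_J=f_J$. We may assume that $X$ is separable, and then $B_{X^{**}}$ is a Rosenthal compactum by \cite{OR}.

The map $x^{**}\mapsto(x^{**}(A^*\delta_t))_{t\in M}$ is weak$^*$-to-pointwise continuous. It sends the weak$^*$ closure of $\{x_J:J\in\cT\}$ onto our copy of $K$. So every compact space that maps onto $B_{X^{**}}$ has a closed subspace that maps onto $K$, and Theorem \ref{A} applies.
\end{proof}

The space $K$ is not claimed to be first countable, and our argument uses the descriptive structure of the preimage. This leaves two questions.

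\begin{prob}\mbox{}
\begin{enumerate}[(i)]
\item Is every first countable Rosenthal compactum a continuous image of a zero-dimensional Rosenthal compactum?
\item Is it provable in ZFC that every Rosenthal compactum is a continuous image of a zero-dimensional compact space of countable tightness?
\end{enumerate}
\end{prob}

\section{Preimages of WRN compacta and of tame systems}\label{secwrn}

In a WRN compactum we are free to split a separating family of functions into countably many pieces. So we need a space in which one of the pieces must contain a copy of the whole family $\{p_J:J\in\cT\}$.

Give $\cT$ the discrete topology. For $\tau\in\cT^{<\omega}$ and $\gamma\in\Gamma$ define $\psi_{\tau,\gamma}:\cT^\omega\to Q$ by
$$\psi_{\tau,\gamma}(\xi)=\begin{cases}p_J(\gamma)&\mbox{if }\xi\mbox{ extends }\tau\con J\mbox{ for some }J\in\cT,\\ 0&\mbox{if }\xi\mbox{ does not extend }\tau.\end{cases}$$
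Let $K'$ be the closure of the set of these functions in $Q^{\cT^\omega}$.

\begin{lem}
The space $K'$ is WRN.
\end{lem}

\begin{proof}
For a fixed $\tau$, the map $\gamma\mapsto\psi_{\tau,\gamma}$ is continuous on the compact space $\Gamma$. Two distinct elements of $\cT^\omega$ have only finitely many common initial segments. It follows that every $\psi\in K'$ is either of the form $\psi_{\tau,\gamma}$ or has at most one nonzero value.

Let $\xi_j\in\cT^\omega$ be distinct. If $\psi$ has at most one nonzero value then $\psi(\xi_j)\to0$. For each $\tau$, Proposition \ref{tame} allows us to pass to a subsequence along which $\psi_{\tau,\gamma}(\xi_j)$ converges for all $\gamma$. There are countably many $\tau$, so along a diagonal subsequence $\psi(\xi_j)$ converges for every $\psi\in K'$.

Hence the functions $\psi\mapsto2^{-i}\psi(\xi)_i$, where $\xi\in\cT^\omega$ and $i<\omega$, form a weakly precompact subset of $C(K')$. This set separates points, so (F4) applies.
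\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\pi:L\to K'$ is a continuous surjection, where $L$ is WRN and weakly infinite-dimensional. Let $W\sub C(L)$ be a weakly precompact set separating the points of $L$. Let $W_k$ consist of the sums of at most $k$ monomials in elements of $W$, of degrees at most $k$ and with coefficients in $[-k,k]$. Every $W_k$ is weakly precompact, and $\bigcup_kW_k$ is dense in $C(L)$ by the Stone--Weierstrass theorem.

For $\xi\in\cT^\omega$, Lemma \ref{wid} gives $n(\xi)$ and a continuous map $g_\xi:L\to\partial I^{n(\xi)}$ such that $g_\xi(z)$ agrees with $\pi(z)(\xi)$ for all $z$. Choose $k(\xi)$ and a map $h_\xi$, with all coordinates in $W_{k(\xi)}$, which is uniformly within $1/50$ of $g_\xi$.

By the Baire theorem there are $n$, $k$ and $\tau\in\cT^{<\omega}$ such that the set of those $\xi$ with $n(\xi)=n$ and $k(\xi)=k$ is dense among the extensions of $\tau$. For every $J\in\cT$ pick such a $\xi_J$ extending $\tau\con J$, and put
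$$R=\big\{\big(\gamma,(g_{\xi_J}(z))_{J\in\cT}\big):\ \gamma\in\Gamma,\ z\in L,\ \pi(z)=\psi_{\tau,\gamma}\big\}.$$
This set is compact and projects onto $\Gamma$. Since $\psi_{\tau,\gamma}(\xi_J)=p_J(\gamma)$, it satisfies the assumptions of Proposition \ref{key}. Let $(H_q)$ be the resulting sequence.

As $W_k$ is weakly precompact, there is an infinite set $E\sub\omega$ along which the maps $h_{\xi_{H_q}}$ converge pointwise on $L$. Then for every $(\gamma,y)\in R$
$$\limsup_{q,q'\in E}\|y(H_q)-y(H_{q'})\|\le2/50<1/20,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Enumerate $\cT$ as $\{F_r:r\ge1\}$. For $\gamma\in\Gamma$ define $x_\gamma\in Q^{\mathbb Z}$ by $x_\gamma(r^2)=p_{F_r}(\gamma)$ for $r\ge1$, and let $x_\gamma$ be $0$ elsewhere. Let $T$ be the shift, $(Tx)(a)=x(a+1)$. Let $X$ consist of all shifts of all the points $x_\gamma$, together with all sequences having at most one nonzero term. The map $\gamma\mapsto x_\gamma$ is continuous and the gaps between squares tend to infinity, so $X$ is compact.

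To check that $(X,T)$ is tame, take integers $a_j$; we may assume that $|a_j|\to\infty$. If $x$ has at most one nonzero term then $T^{a_j}x\to0$. For each $b\in\mathbb Z$, Proposition \ref{tame} gives a subsequence along which $x_\gamma(a_j+b)$ converges for all $\gamma$. Along a diagonal subsequence, $T^{a_j}$ converges pointwise on $X$.

Suppose that $\pi:(Y,S)\to(X,T)$ is a factor map, where $Y$ is a weakly infinite-dimensional compact metric space. Apply Lemma \ref{wid} to $z\mapsto\pi(z)(0)$ to get $g:Y\to\partial I^n$. Let $R$ be the set of all pairs $(\gamma,y)$ for which there is $z\in Y$ such that
$$\pi(z)=x_\gamma\quad\mbox{and}\quad y(F_r)=g(S^{r^2}z)\mbox{ for all }r\ge1.$$
Then $R$ is compact and satisfies the assumptions of Proposition \ref{key}. Write the resulting frames as $H_q=F_{r_q}$. No subsequence of $(S^{r_q^2})_q$ converges pointwise, so $(Y,S)$ is not tame.
\end{proof}

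\begin{remark}
One can run the construction with $I$ in place of $Q$ and with $n=1$. Then $X$ is a countable union of arcs and of zero-dimensional compacta, because every $p_J$ takes finitely many values. We get a one-dimensional tame system with no zero-dimensional tame metric extension.
\end{remark}

\section{Pseudoclopens of Euclidean balls}\label{secball}

We finish with a finite counterpart of the above results. Let $B$ be the Euclidean ball of $\er^d$. Every unit vector $v$ defines a pseudoclopen $a_v$ of $B$ by
$$a_v^-=\{x\in B:\la x,v\ra\ge1/4\},\qquad a_v^+=\{x\in B:\la x,v\ra>-1/4\}.$$
A family of sets \emph{shatters} a set $F$ if it cuts out every subset of $F$. The size of the sets that are shattered by all possible interpolations of the pairs $a_v$ at once, in the sense of \cite{AHHM}, is bounded independently of $d$. The question in \cite{AHHM} is whether one particular interpolation can have such a bound. Blondal et al.\ \cite{BHHLT} excluded the stronger requirement of bounded Littlestone dimension. Below we use Ramsey's theorem to make a relation depend on order types only; a similar device appears in \cite{FGHH}.

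\begin{thm}\label{margin}
For every $k$ there is $d$ such that every family of sets $c_v$, with $a_v^-\sub c_v\sub a_v^+$ for all unit vectors $v\in\er^d$, shatters a set of size $k$.
\end{thm}

\begin{proof}
Let $N=10k$, let $M$ be large, and let $d=MN+1$. Integers are identified with the sets of their predecessors. For $x\in M^N$ put $u_x=N^{-1/2}\sum_{b<N}e_{b,x_b}\in\er^{N\times M}$, where $e_{b,j}$ are the basic unit vectors. For $x,y\in M^N$ define unit vectors of $\er^d$ by
$$\hat x=(u_x,1)/\sqrt2,\qquad\check y=(2u_y,-1)/\sqrt5.$$
If $A(x,y)=\{b:x_b=y_b\}$ then
$$\la\hat x,\check y\ra=\big(2|A(x,y)|/N-1\big)/\sqrt{10}.$$
Hence $\hat x\notin c_{\check y}$ if $A(x,y)=\emptyset$, and $\hat x\in c_{\check y}$ if $|A(x,y)|\ge9k$.

Colour every $N$-tuple of pairs $y_b<z_b$ in $M$ by the function $F:\mathcal P(N)\to\{0,1\}$ defined as follows: $F(A)=1$ if $\hat x\in c_{\check y}$, where $x_b=y_b$ for $b\in A$ and $x_b=z_b$ otherwise. If $M$ is large enough then, by the product Ramsey theorem \cite[Section 5.1]{GRS}, there are three-element sets $M_b\sub M$ such that all tuples of pairs taken from them have the same colour $F$. Rename the elements of every $M_b$ as $0<1<2$. Then
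$$\hat x\in c_{\check y}\iff F(A(x,y))=1$$
whenever $y\in\{0,1\}^N$, $x\in\{0,1,2\}^N$ and $y_b\le x_b$ for all $b$.

Since $F(\emptyset)=0$, there is a maximal set $S\sub N$ with $F(S)=0$, and $|S|<9k$. For $m\in N\sm S$ let $x^m$ be $0$ on $S$, $1$ at $m$ and $2$ elsewhere. For $E\sub N\sm S$ let $y^E$ be the characteristic function of $E$. Then $y^E\le x^m$, and $A(x^m,y^E)$ equals $S\cup\{m\}$ if $m\in E$ and equals $S$ otherwise. By the maximality of $S$, the set $c_{\check y^E}$ contains $\hat x^m$ exactly when $m\in E$. So the points $\hat x^m$, of which there are more than $k$, are shattered.
\end{proof}

\end{document}
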